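**NECESSARY AND SUFFICIENT CONDITIONS FOR PERFECT LAG SYNCHRONIZATION OF UNIDIRECTIONALLY COUPLED EXTERNAL CAVITY SEMICONDUCTOR LASERS**

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We determine all parameter mismatches for which the intensities of master and slave external cavity lasers can be exactly linearly related, with some lag, on the master's global attractor. Nothing is assumed about the optical phases or carrier densities. Under two mild conditions on the master, only two lag times are possible, the matching conditions for each are explicit, and perfect inverse synchronization cannot occur. If the synchronization is globally attracting, the lag must equal the coupling delay and the slave must have the larger photon decay rate. We locate the least sufficient mismatch within an interval that shrinks to a point for long external cavities.

PACS number(s): 05.45.Xt, 05.45.Vx, 42.55.Px, 42.65.Sf

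A chaotic system can force a second system to reproduce its motion [1]. In laser diodes with optical feedback this effect underlies several communication schemes [2], and the receiver must know by how much its output lags behind that of the transmitter. Two lags have been reported. One is the time of flight between the lasers. The other is the time of flight minus the external round-trip time [3,4].

Locquet *et al.* [4] found numerically that synchronization with the first lag is imperfect for identical lasers, even after rescaling. They credit Mirasso with the remark that unequal photon lifetimes can make it perfect. Shahverdiev, Sivaprakasam and Shore [5] derived conditions for this by substituting $E_2(t)=\pm E_1(t-\tau_2)$ into the rate equations. Analytical criteria for the same configuration were given by Revuelta *et al.* [6]. Subsequent work compared the two regimes [7,8], estimated stability boundaries [9], and found the second lag numerically in mismatched lasers [10]. Anticorrelated intensities have also been observed [11].

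Substitution yields sufficient conditions. It leaves open whether the intensities can be synchronized in some other way, for example with a varying phase difference, unrelated carrier densities or a third lag. To our knowledge these possibilities have not been excluded before.

In this paper we establish two results: 1) we prove the converse of the existence conditions, starting from the intensities alone and allowing detuning and arbitrary mismatch of the laser parameters; 2) we prove that globally attracting synchronization requires the coupling-delay lag and a photon decay mismatch, and we bound the least such mismatch from both sides. The tools are classical: Poincaré series on an unstable manifold, singularities in complex time as in the Painlevé test, and averaging.

We use the Lang-Kobayashi equations [12] as in [5], with a detuning $\Delta$ and independent optical phases added:

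$$\dot E_1=\tfrac12(1+i\alpha_1)(g_1-\gamma_1)E_1+\kappa_1E_{1,\tau_1},\tag{1}$$

$$\dot E_2=\left[\tfrac12(1+i\alpha_2)(g_2-\gamma_2)+i\Delta\right]E_2+\kappa_2E_{2,\tau_1}+\kappa_3E_{1,\tau_2},\tag{2}$$

$$\dot N_j=J_j-\gamma_{ej}N_j-g_jI_j,\qquad g_j=\frac{G_j(N_j-N_{0j})}{1+s_jI_j},\qquad I_j=|E_j|^2 .$$

Here $f_\tau\equiv f(t-\tau)$, $\tau_1$ is the round-trip time and $\tau_2$ is the coupling delay. The $\alpha_j$ are linewidth enhancement factors, $\gamma_j$ and $\gamma_{ej}>0$ are photon and carrier decay rates, and $G_j>0$ and $s_j\ge0$ are gain and saturation coefficients. The $J_j$ are the currents and the $N_{0j}$ are the transparency densities. The feedback and coupling rates $\kappa_j$ are complex, with moduli $k_j$.

Put $v_j=G_j(N_j-N_{0j})$, $T_j=1/\gamma_{ej}$, $p_j=G_j(J_jT_j-N_{0j})$ and $r_j=s_j+G_jT_j$. The carrier equations become

$$T_j\dot v_j=p_j-\frac{1+r_jI_j}{1+s_jI_j}\,v_j,\qquad g_j=\frac{v_j}{1+s_jI_j}.\tag{3}$$

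Thus $p_j$ is the gain of the dark laser. Throughout we take $p_j>0$ and $\gamma_j>2k_j$ for $j=1,2$, together with $k_3>0$ and $\alpha_1\ne0$. The two conditions on the master are

$$p_1-\gamma_1>2k_1,\qquad k_1\tau_1\sqrt{1+\alpha_1^2}>6\pi .\tag{4}$$

Typical values are $k_1=20\,\mathrm{ns}^{-1}$, $\alpha_1=5$, $\gamma_1=500\,\mathrm{ns}^{-1}$ and $G_1N_{01}=2250\,\mathrm{ns}^{-1}$. For these, (4) holds if the current is at least 1.5% above the solitary threshold and $\tau_1\ge0.19$ ns.

The system is dissipative. By (3), $v_j$ becomes and stays positive. For small $\epsilon>0$ the usual energy functional

$$L_j=I_j+v_j/G_j+k_j\int_{t-\tau_1}^te^{\epsilon(t'-t+\tau_1)}I_j(t')\,dt'$$

then obeys $\dot L_j\le\mathrm{const}-\epsilon L_j$, first for the master and hence for the slave. By a *motion* we mean a solution that is defined and bounded for all real $t$. The motions make up the global attractor, and on them (3) gives $0<v_j\le p_j$.

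Fix real constants $a\neq0$, $a_0$ and $\theta$. We say that *perfect synchronization exists* if every motion of the master is accompanied by at least one motion of the slave with

$$I_2(t)=aI_1(t-\theta)+a_0 .\tag{5}$$

No continuity or stability of this response is assumed. Our main result is the following.

*Perfect synchronization exists if and only if*

$$a>0,\quad a_0=0,\quad \alpha_2=\alpha_1,\quad \gamma_{e2}=\gamma_{e1},\quad p_2=p_1,\quad aG_2=G_1,\quad as_2=s_1,\tag{6}$$

*and either*

$$\theta=\tau_2,\qquad\kappa_2=\kappa_1,\qquad k_3=\sqrt a\,\left|\tfrac12(1+i\alpha_1)(\gamma_2-\gamma_1)-i\Delta\right|,\tag{7}$$

*or*

$$\theta=\tau_2-\tau_1,\qquad\gamma_2=\gamma_1,\qquad\Delta=0,\qquad k_3=\sqrt a\,|\kappa_1-\kappa_2| .\tag{8}$$

Sufficiency is the familiar substitution (cf. [3,5,6]), and we claim no novelty for it. Take $v_2=v_{1,\theta}$ and $E_2=\kappa_3E_{1,\theta}/w$, where $w$ is the number between the modulus signs in (7) or (8). Then $g_2=g_{1,\theta}$, and (2) reduces to (1). We now prove necessity.

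First we examine the external cavity modes. We need an elementary fact: *if $y$ has constant modulus and satisfies $\dot y=c_1y+c_2y_{\tau_1}+c_3$ for all $t$, with constant coefficients and $c_3\ne0$, then $y$ is constant.* Indeed, the Fourier transform of $y$ is supported on $0$ and the finitely many real zeros of $i\omega-c_1-c_2e^{-i\omega\tau_1}$. Being bounded, $y$ is a trigonometric polynomial. Its highest and lowest frequencies coincide, since otherwise their difference would appear in $|y|^2$. The single frequency is zero because $c_3\ne0$.

A mode $E_1=\sqrt{I_1}e^{i\Omega t}$ is determined by $\zeta=\kappa_1e^{-i\Omega\tau_1}$. Writing $g$ for its gain,

$$g=\gamma_1-\zeta-k_1^2/\zeta,\qquad I_1=\frac{p_1-g}{r_1g},\qquad\Omega=\mathrm{Im}[(1-i\alpha_1)\zeta].\tag{9}$$

Our assumptions give $0<g<p_1$, so $I_1>0$. The last equation has the form $\Omega\tau_1=C_0\sin(\mathrm{const}-\Omega\tau_1)$ with $C_0>6\pi$. The sine has at least twelve extrema in $(-C_0,C_0)$, and the difference of the two sides alternates in sign at them. Hence there are at least eleven modes, with distinct $\zeta$.

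On each mode $I_2$ is constant by (5), and (3) gives $g_2=p_2/(1+r_2I_2)$. Define

$$Q=a(p_1-g)+a_0r_1g,\qquad D=r_1g+r_2Q,$$

so that $I_2=Q/(r_1g)$ and $g_2=p_2r_1g/D$. The fact above, applied to $y=e^{-i\Omega t}E_2$, gives

$$WW^*Q=k_3^2(p_1-g),\tag{10}$$

$$W=\tfrac12(1+i\alpha_1)(g-\gamma_1)-\tfrac12(1+i\alpha_2)(g_2-\gamma_2)-i\Delta+(1-\kappa_2/\kappa_1)\zeta .$$

We regard $W$ as a rational function of $\zeta$, and $W^*$ is the rational function equal to $\overline W$ on $|\zeta|=k_1$. After multiplication by $D^2$, (10) contains only the powers $\zeta^{-5},\dots,\zeta^5$. It has eleven roots, so it holds identically.

Suppose that the linear function $D$ actually depends on $g$. Since $D=ar_2p_1\neq0$ at $g=0$, it vanishes at some complex $\zeta\ne0$ where $g\ne0$. There $Q=-r_1g/r_2\ne0$, while $W$ and $W^*$ both have poles. This contradicts (10).

Therefore $D$ is constant, $Q=ap_1-r_1g/r_2$, and $W$ is a Laurent polynomial. The difference between the highest and lowest exponents of a Laurent polynomial is additive under multiplication. It equals two for both $Q$ and $p_1-g$, so $W$ is a monomial. Then $Q$ is proportional to $p_1-g$, which gives

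$$a_0=0,\qquad aWW^*=k_3^2,\qquad a>0,\qquad ar_2=r_1,\qquad g_2=\beta g,\quad\beta=p_2/p_1 .\tag{11}$$

With $A=(1+i\alpha_2)\beta-(1+i\alpha_1)$ and $\Lambda=\frac12(1+i\alpha_2)(\gamma_2-\beta\gamma_1)-i\Delta$ we have

$$W=-\tfrac12A(g-\gamma_1)+\Lambda+(1-\kappa_2/\kappa_1)\zeta .\tag{12}$$

By (9), the coefficients of $\zeta^0$, $\zeta^1$ and $\zeta^{-1}$ are $\Lambda$, $1-\kappa_2/\kappa_1+A/2$ and $Ak_1^2/2$. Exactly one is nonzero, which leaves three cases:

$$\begin{aligned}
&\text{(i)}&&A=0,\quad\kappa_2=\kappa_1,&&k_3=\sqrt a\,|\Lambda|;\\
&\text{(ii)}&&A=0,\quad\Lambda=0,&&k_3=\sqrt a\,|\kappa_1-\kappa_2|;\\
&\text{(iii)}&&\Lambda=0,\quad\kappa_2=(1+A/2)\kappa_1,&&k_3=\sqrt a\,|A|k_1/2 .
\end{aligned}\tag{13}$$

Note that $A=0$ means $p_2=p_1$ and $\alpha_2=\alpha_1$. It remains to find the lag, to exclude (iii), and to match $s_j$ and $T_j$. Stationary solutions carry no information on these points.

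Next we determine the lag from the turn-on transient of the master. The dark state has the characteristic equation

$$\lambda=\tfrac12(1+i\alpha_1)(p_1-\gamma_1)+\kappa_1e^{-\lambda\tau_1}.$$

Any root with $\mathrm{Re}\,\lambda\ge0$ lies in the disc of radius $k_1$ centred at the first term. By (4) this disc lies in $\mathrm{Re}\,\lambda>0$, and by Rouché's theorem it contains exactly one root $\lambda$. Put $\nu=2\,\mathrm{Re}\,\lambda$, $\zeta_0=\kappa_1e^{-\lambda\tau_1}$ and $z=e^{\nu t}$. We seek a solution

$$E_1=e^{\lambda t}X(z),\qquad v_1=V_1(z),\qquad I_1=zX(z)X^*(z),\tag{14}$$

with power series satisfying $X(0)=1$ and $V_1(0)=p_1$. Here the star conjugates the coefficients. For $n\ge1$ the coefficients of $z^n$ must obey

$$[n\nu+\zeta_0(1-e^{-n\nu\tau_1})]X_n=\tfrac12(1+i\alpha_1)[(g_1-p_1)X]_n,\qquad(1+n\nu T_1)V_{1,n}=-(r_1-s_1)[g_1I_1]_n .$$

The factors on the left are bounded away from zero, because they tend to infinity and $\lambda+n\nu$ is not a root. In the norm $\sum|X_n|\epsilon^n$ the series $I_1$ is $O(\epsilon)$ for bounded $X$. The second equation therefore determines $V_1-p_1$, and hence $g_1-p_1$, with size and Lipschitz constant in $X$ both $O(\epsilon)$. The first equation is then a contraction for small $\epsilon$. So the series converge near $z=0$, and by dissipativity (14) extends to a motion.

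Consider a synchronized response to this motion. Put $F(t)=E_2(t+\theta)/\sqrt a$, shift $v_2$ and $g_2$ in the same way, and write

$$\rho=\tau_2-\theta,\qquad\kappa=\kappa_3/\sqrt a,\qquad r=r_1=ar_2,\qquad s=s_1<r,\qquad\tilde s=as_2<r .$$

Then $|F|^2=I_1$ and

$$\dot F=bF+\kappa_2F_{\tau_1}+\kappa E_{1,\rho},\qquad b=\tfrac12(1+i\alpha_2)(g_2-\gamma_2)+i\Delta .\tag{15}$$

For a given intensity, (3) has only one solution that is bounded as $t\to-\infty$. Hence $v_2$ and $b$ are also convergent series in $z$, with $v_2=p_2$ at $z=0$. The function $y=e^{-\lambda t}F$ satisfies

$$\dot y=(b-\lambda)y+\kappa_2e^{-\lambda\tau_1}y_{\tau_1}+\kappa e^{-\lambda\rho}X(ze^{-\nu\rho}),\qquad|y|^2=XX^* .\tag{16}$$

By the Arzelà-Ascoli theorem, a sequence of translates of $y$ towards $t=-\infty$ converges to a solution of (16) with $z=0$ and modulus one. That solution must be constant, so $|W_0|=|\kappa|e^{-\nu\rho/2}$, where $W_0$ is (12) with $g=p_1$ and $\zeta=\zeta_0$. Since $|\zeta_0|=k_1e^{-\nu\tau_1/2}$, the three cases give

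$$\text{(i) }\rho=0,\qquad\text{(ii) }\rho=\tau_1,\qquad\text{(iii) }e^{-\nu\rho/2}=|p_1-\gamma_1+\zeta_0|/k_1>1 .\tag{17}$$

These are the lags claimed in (7) and (8). Case (iii) would need $\rho<0$.

To go further we continue the transient to $z<0$. The coefficients of (16) are bounded and holomorphic in a left half-plane of $t$. Fix $\ell>\pi/\nu$. On a real half-line far enough to the left, their $n$th Taylor coefficients are at most $K\ell^{-n}$. On this half-line the numbers $M_n=\sup|y^{(n)}|/n!$ therefore obey

$$(n+1)M_{n+1}\le K\sum_{m=0}^n\ell^{-m}M_{n-m}+k_2M_n+K\ell^{-n}.$$

They are majorized by the Taylor coefficients of a solution of the linear equation $dM/d\xi=K(M+1)/(1-\xi/\ell)+k_2M$, which is holomorphic for $|\xi|<\ell$. So $y$ extends boundedly and holomorphically to a half-strip containing $|\mathrm{Im}\,t|\le\pi/\nu$.

The shifts $t\to t\pm i\pi/\nu$ change $z$ to $-z$. For large negative real $t$ define

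$$\mathcal E=e^{\lambda t}X(-z),\qquad U=|\mathcal E|^2,\qquad P_\pm=e^{\lambda t}y(t\pm i\pi/\nu).$$

Until the end of the necessity proof, $v_j$, $g_j$ and $b$ are evaluated at $-z$. The functions $v_j$ and $g_j$ remain real. They and $\mathcal E$ solve (1) and (3) with $I_1=-U$ and $I_2=-aU$. Continuing (16) gives

$$\dot P_\pm=bP_\pm+f_\pm,\qquad f_\pm=\kappa_2P_{\pm,\tau_1}+\kappa\mathcal E_\rho,\qquad P_+\overline{P_-}=U,\tag{18}$$

and therefore

$$\dot U-(g_2-\gamma_2)U=f_+\overline{P_-}+P_+\overline{f_-}.\tag{19}$$

We extend all these functions forward by their differential equations. By the method of steps they stay real-analytic until a singularity is met, so (18) and (19) persist.

For large negative $t$ the series show that $\dot U>0$ and $\dot v_1>0$. Neither inequality can fail while $sU<1$. Indeed, up to a first failure we have $g_1\ge v_1>p_1$ and $|\mathcal E_{\tau_1}|<|\mathcal E|$, so by (4)

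$$\dot U\ge(g_1-\gamma_1-2k_1)U\ge\mathrm{const}\cdot g_1U>0 .\tag{20}$$

At a first zero of $\dot v_1$, (3) would then give $T_1\ddot v_1=(r-s)\dot Uv_1/(1-sU)^2>0$, which is impossible. We now show that this growth ends in a singularity at a finite time $t_*$, and describe it in terms of $x=t_*-t$.

If $s>0$, then $U$ reaches $1/s$ in finite time by (20). We have $T_1\dot v_1\le rUg_1$ and $|\dot{\mathcal E}|\le\mathrm{const}\cdot g_1\sqrt U$. With (20) these show that $v_1$ and $\mathcal E$ have finite limits, and the limit $v_*$ of $v_1$ exceeds $p_1$. The delayed term is analytic near $t_*$. Multiplying the vector field for $(t,\mathcal E,v_1)$ by $h=1-sU$ makes it analytic, and in the new time $h$ has derivative $-v_*\neq0$ at the endpoint. Thus

$$t,\ \mathcal E,\ v_1\ \text{are analytic in }h\text{ near }0,\qquad x=h^2/(2v_*)+O(h^3).\tag{21}$$

If $s=0$, put $u=rU/T_1$. Then $u$ increases to infinity, and

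$$\dot g_1/g_1=u+O(1),\qquad\dot u/u=g_1+O(1).$$

The derivative of $\ln(g_1u)$ is $g_1+u+O(1)$, which eventually exceeds $\sqrt{g_1u}$. So $t_*$ is finite. Also $\dot g_1-\dot u=O(g_1+u)$, whence $g_1-u=O(\ln(g_1u))=O(\ln u)$. The derivative of $1/u$ is therefore $-1+O(u^{-1}\ln u)$. Integrating this, and then (1), we get

$$u,\ g_1=1/x+O(|\ln x|),\qquad\mathcal E=(c+o(1))\,x^{-(1+i\alpha_1)/2},\quad c\ne0 .\tag{22}$$

Let $t_0=\min(t_*,t_*+\rho)$. The slave is subject to the following restriction:

$$\text{if }t_1\le t_0\text{ and }\tilde sU<1\text{ for }t<t_1,\text{ then }g_2\asymp(t_1-t)^{-d}\text{ with }d>1\text{ is impossible.}\tag{23}$$

Here $\asymp$ means that the ratio of the two sides stays between positive constants as $t\to t_1$.

To prove (23), suppose the contrary and set $\Theta=\exp\int b\,dt$. Near $t_1$, $|\Theta|$ increases faster than any power of $1/(t_1-t)$. The $f_\pm$ are integrable, so variation of constants gives $P_\pm=c_\pm\Theta+o(1)$. As $U$ is bounded away from zero, one constant is nonzero, say $c_+$. Since $U$ grows at most like a power, $|P_-|=U/|P_+|$ vanishes faster than every power of $t_1-t$. So does

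$$\int_t^{t_1}f_-\,dt'=-P_-(t)-\int_t^{t_1}bP_-\,dt' .$$

By (21) and (22), $f_-$ is either a convergent series in $\sqrt{t_1-t}$ or asymptotic to a nonzero multiple of $(t_1-t)^{-(1+i\alpha_1)/2}$. Hence $f_-\equiv0$ near $t_1$. Then $P_-=c_-\Theta$, which tends to zero only if $c_-=0$. This contradicts $U>0$ and proves (23).

It follows that

$$\tilde sU(t)<1\quad\text{whenever }t\le t_0\text{ and }t<t_* .\tag{24}$$

Otherwise $1-\tilde sU$ would have a first zero $t_1$ in this range, and it would be simple by (20). Since $r>\tilde s$, (3) would read $\dot v_2=p_2/T_2+[d_0/(t_1-t)+O(1)]v_2$ with $d_0>0$. As $v_2>0$, this gives $g_2\asymp(t_1-t)^{-1-d_0}$, contrary to (23).

Now we exclude case (iii). There $t_0=t_*+\rho<t_*$. By (24), $U$ and $b$ are analytic at $t_0$, whereas the drive $\mathcal E_\rho$ is singular there.

If $s=0$, the $P_\pm$ have finite limits at $t_0$, which are nonzero by (18). With $x=t_0-t$, the right side of (19) has the form

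$$x^{-1/2}\left(c'x^{-i\alpha_1/2}+c''x^{i\alpha_1/2}+o(1)\right),\qquad c'c''\ne0 .$$

This is unbounded because $\alpha_1\ne0$, while the left side of (19) is bounded.

If $s>0$, we pass to the other side of the branch point. For small $h<0$, (21) defines a second solution $(\hat{\mathcal E},\hat v)$ of the master equations. It is again defined for $t<t_*$, it has the same forcing term $\kappa_1\mathcal E_{\tau_1}$, and it satisfies $\hat U=|\hat{\mathcal E}|^2>1/s$ and $\hat v>p_1$. Follow it backward in time. Its gain $\hat g=\hat v/(1-s\hat U)$ is negative. With $\hat c=(r\hat U-1)/(s\hat U-1)>1$, and using $|\mathcal E_{\tau_1}|^2<1/s$ and $\gamma_1>2k_1$, we find

$$-\frac{d\hat U}{dt}\ge|\hat g|\hat U,\qquad-T_1\frac{d\hat v}{dt}=\hat c\hat v-p_1>0,\qquad-\frac{d\ln|\hat g|}{dt}\le\frac{\hat c}{T_1}-|\hat g| .$$

So, backward in time, $\hat U$ and $\hat v$ increase, $\hat c$ decreases, and $\hat g$ stays bounded. The second solution therefore exists down to $t=-\infty$. It has $|\hat{\mathcal E}|>s^{-1/2}$, and its logarithmic derivative is bounded as $t\to-\infty$. For a small fixed $\delta>0$, the integral $\int_t^{t+\delta}\hat{\mathcal E}\,dt'$ is thus bounded away from zero as $t\to-\infty$.

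Written in the variable $h$ belonging to $\mathcal E_\rho$, the differential equations (18) are linear with analytic coefficients. Hence $P_\pm$ also continue to $h<0$. The continuations are $P_\pm+H$, with the same $H$ for both signs:

$$\dot H=bH+\kappa(\hat{\mathcal E}-\mathcal E)_\rho,\qquad H(t_0)=0 .\tag{25}$$

By analyticity, $(P_++H)\overline{(P_-+H)}=U=P_+\overline{P_-}$ for all $t<t_0$. Therefore $|H|\le|P_+|+|P_-|$, which tends to zero as $t\to-\infty$. Integrating (25) now gives $\int_t^{t+\delta}\hat{\mathcal E}\,dt'\to0$, a contradiction. Case (iii) is impossible.

It remains to match the carrier parameters in cases (i) and (ii). Here $t_0=t_*$ and $p_2=p_1$, and (24) gives $\tilde s\le s$.

If $s=0$, then $\tilde s=0$, and (3) and (22) give $g_2\asymp x^{-T_1/T_2}$. The case $T_1>T_2$ is excluded by (23). If $T_1<T_2$, then $b$ and $f_\pm$ are integrable. So $P_\pm$ and $U$ are bounded, contrary to (22). Hence $T_1=T_2$.

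If $s>0$, then $1-\tilde sU\ge h\asymp\sqrt x$. So $v_2$ is bounded, $g_2$ is integrable near $t_*$, and the $P_\pm$ are bounded. Equations (1) and (19) show that $g_1$ and $g_2$ both equal $\dot U/U+O(1)$. Since $g_1\to\infty$, this forces $\tilde s=s$, and then $v_2-v_1=h(g_2-g_1)\to0$. With $q=(1-rU)/(1-sU)$, which is integrable near $t_*$, the difference $n=v_2-v_1$ obeys $T_2\dot n=-qn+(T_1-T_2)\dot v_1$. As $t\to-\infty$ we have $n\to0$ and $q\to1$, so

$$0=n(t_*)=\frac{T_1-T_2}{T_2}\int_{-\infty}^{t_*}\dot v_1(t)\exp\Big(-\frac1{T_2}\int_t^{t_*}q\,dt'\Big)dt .$$

The integrand is positive, so again $T_1=T_2$.

In both cases $as_2=s_1$ and $T_2=T_1$. Then $ar_2=r_1$ gives $aG_2=G_1$. Together with (11), (13) and (17), this proves (6) and the alternative (7) or (8).

We compare this with earlier work. For $a=1$ and $\Delta=0$, (7) is the condition of [5] without its restriction on the coupling phase. Identical lasers with equal feedback and no detuning satisfy neither (7) nor (8). Under (4), therefore, no scale factor, offset or lag makes the first manifold of [4] exact. Since $a>0$, inverse synchronization is never perfect in this model.

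Part of the result needs only one trajectory. Suppose that the error in (5) tends to zero along a single solution, and that the limit set of the master contains eleven modes. Passing to limits of time translates gives (10) on these modes, and so (11) and (13) hold. In the setting of [5], $\alpha_1=\alpha_2$ and $\kappa_2/\kappa_1$ is real. Case (iii) is then excluded at once, because $A=(\beta-1)(1+i\alpha_1)$ would have to be real and nonzero. The relations between rates in (7) or (8) follow.

Next we turn to attraction. We call the synchronization *global* if the error in (5) tends to zero uniformly on bounded sets of initial data. Equivalently, (5) holds on every motion of the pair. Indeed, the states along a motion form a bounded set. Conversely, if uniform convergence fails, a limit of time translates is a motion that violates (5). Our second result is the following.

*Assume also that $k_1\tau_1>\pi$. Global synchronization requires (6), the coupling-delay alternative (7), and*

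$$\gamma_2>p_1+2\sqrt{k_1^2-\pi^2/\tau_1^2}.\tag{26}$$

*In particular $\gamma_2>\gamma_1$. Conversely, for every $\epsilon>0$ there is a $k_*$, depending only on $\epsilon$, $a$ and the master, such that (6) and (7) give global synchronization whenever*

$$\gamma_2\ge p_1+2k_1+\epsilon,\qquad k_3\ge k_* .\tag{27}$$

For necessity, note that dissipativity provides a slave motion for each master motion. So the main result applies. Now take $E_1\equiv0$, so that every slave motion must be dark. The characteristic roots of the dark slave are $b_0+w/\tau_1$, where

$$b_0=\tfrac12(1+i\alpha_1)(p_1-\gamma_2)+i\Delta,\qquad we^w=\kappa_2\tau_1e^{-b_0\tau_1}.$$

None can have positive real part. Otherwise the construction (14), applied to a rightmost root, would give a slave motion that is not dark.

The principal branch of the Lambert function supplies a solution $w=\xi+i\eta$ with $|\eta|<\pi$ and $\xi\ge-\eta\cot\eta\ge-1$ [13]. Under (8) the corresponding root has real part greater than $k_1-1/\tau_1>0$, so (8) is excluded. Under (7), a nonpositive real part gives $|w|\ge k_1\tau_1>\pi$. If $\xi$ were negative, we would have $|\eta|<\pi/2$ and $|w|<\pi$. Hence $\xi>\sqrt{k_1^2\tau_1^2-\pi^2}$, and $\mathrm{Re}\,b_0+\xi/\tau_1\le0$ yields (26).

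For the converse, take any motion of the pair. Put $E=E_1$, $F(t)=\Lambda E_2(t+\tau_2)/\kappa_3$ and $e=F-E$. Shift $v_2$ and $g_2$ likewise, and put $n=v_2-v_1$ and $M=\sup_t|e|$. With $\sigma=\alpha_1\gamma_2/2-\Delta$,

$$\dot e=-(\gamma_2/2+i\sigma)e+\tfrac12(1+i\alpha_1)(g_2F-g_1E)+\kappa_1e_{\tau_1}.\tag{28}$$

Below, $C$ denotes constants independent of $\gamma_2$, $\Delta$ and the motion. Writing $g_2F-g_1E=g_2e+(g_2-g_1)E$ and using $0<g_j\le p_1$, we get $(\gamma_2-p_1-2k_1)M\le C$. So $F$ is uniformly bounded, and (3) gives $|n|,|\dot n|\le CM$.

Let $\langle f,f'\rangle=\mathrm{Re}(f\overline{f'})$. The map $\phi(E)=E/(1+s|E|^2)$ has Lipschitz constant one and is the gradient of a smooth real function $\Phi$. Since $g_2F-g_1E=v_2[\phi(F)-\phi(E)]+n\phi(E)$,

$$\frac{d|e|^2}{dt}\le-(\gamma_2-p_1)|e|^2+2k_1M^2+R,\tag{29}$$

$$R=\alpha_1v_2\langle i[\phi(F)-\phi(E)],e\rangle+n\langle(1+i\alpha_1)\phi(E),e\rangle .$$

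We have $|R|\le CM^2$. Integrating from $-\infty$ gives $(\gamma_2-p_1)M^2\le(2k_1+C)M^2$. So $M=0$ if $\gamma_2$ is large.

If instead $|\sigma|$ is large, $e$ rotates rapidly and $R$ can be averaged out. Define

$$\Psi=-\alpha_1v_2\left[\Phi(E+e)-\Phi(E)-\langle\phi(E),e\rangle\right]+n\langle i(1+i\alpha_1)\phi(E),e\rangle .$$

The derivative of $\Psi$ with respect to $e$ in the direction $ie$ is exactly $R$. The square bracket and its $E$-derivatives are $O(|e|^2)$, and $\dot E$ and $\dot v_2$ are bounded. Hence $|\Psi|\le CM^2$ and, by (28), $|\dot\Psi+\sigma R|\le C\gamma_2M^2$. For $L=|e|^2+\Psi/\sigma$, inequality (29) becomes

$$\dot L\le-(\gamma_2-p_1)L+(2k_1+C\gamma_2/|\sigma|)M^2 .$$

Under (27) the ratio $\gamma_2/(\gamma_2-p_1)$ is bounded, so

$$\Big(1-\frac C{|\sigma|}\Big)M^2\le\sup_tL\le\Big(\frac{2k_1}{2k_1+\epsilon}+\frac C{|\sigma|}\Big)M^2 .$$

Thus $M=0$ for large $|\sigma|$. Finally, $\Lambda=\gamma_2/2+i\sigma-\frac12(1+i\alpha_1)\gamma_1$. A large value of $k_3=\sqrt a|\Lambda|$ therefore makes $\gamma_2$ or $|\sigma|$ large. Then $e\equiv0$ on every motion, which completes the proof.

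Since the detuning in (7) is free, the infimum of the decay rates $\gamma_2$ that allow global synchronization lies between the right side of (26) and $p_1+2k_1$. For $k_1=20\,\mathrm{ns}^{-1}$ and $\tau_1=1$ ns, it exceeds $p_1$ by between $39.5$ and $40\,\mathrm{ns}^{-1}$. We have not estimated $k_*$. The necessity statement concerns all initial data, including a dark master. It does not prevent regime (8) from being locally stable near a chaotic attractor, as found numerically in [3,4].

To summarize, we have classified perfect intensity synchronization of Lang-Kobayashi lasers with a common round-trip time, for every master satisfying (4). Conditions (6) together with (7) or (8) are necessary as well as sufficient. No combination of mismatches produces a third lag, an intensity offset or exact anticorrelation. The photon decay mismatch of [5] can be replaced by detuning if only existence is required. For global attraction with $k_1\tau_1>\pi$ it cannot be replaced, and the lag is then always the coupling delay.
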